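\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=4pt,topsep=4pt}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathfrak B}
\newcommand{\one}{\mathbf1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\ch}{ch}
\title{Vertex operator algebra realizations of\\
Haagerup--Izumi centers of every order}
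\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every integer $N\geq2$, even or odd, we construct an untwisted
Haagerup--Izumi category $\HH_N$ for $\Z/N$ on the negative spherical
branch and a regular, nonnegatively graded vertex operator algebra $E_N$
with $\Rep(E_N)\simeq Z(\HH_N)$ as ribbon categories. For even $N$, the
braided category $Z(\HH_N)$ is also realized by a strongly rational VOA.
Evans and Riesen treated odd $N$, with least conformal degree $-(N-1)/2$.
The main step is a proof of strong rationality for the cyclic Virasoro
extension attached to any cycle of at least two integers $k_i\geq2$, not
all equal to $2$. The same construction realizes the center of a near-group
category for every nontrivial finite abelian group on two generators.
\end{abstract}

\section{Introduction and main result}

Evans and Riesen \cite{ER} recently announced VOAs realizing the centers of
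untwisted cyclic Haagerup--Izumi categories of odd order $N$. Their
algebras have states down to degree $-(N-1)/2$. In this article we remove
the restriction on the order and eliminate the negative degrees.

\begin{theorem}\label{thm:main}
For every integer $N\geq2$ there are an untwisted Haagerup--Izumi spherical
fusion category $\HH_N$ for $\Z/N$, with $\dim g=1$ and
$\dim(g\rho)=(N-\sqrt{N^2+4})/2$, and a simple, self-contragredient,
regular, $C_2$-cofinite VOA $E_N$ such that:
\[
 \Rep(E_N)\simeq_{\mathrm{ribbon}}Z(\HH_N).
\]
The VOA $E_N$ is nonnegatively graded, and $\dim(E_N)_0=2$ for
$N\notin\{2,4\}$. If $N$ is even, there is also a strongly rational VOA,
in particular of CFT type, whose module category is braided equivalent to
$Z(\HH_N)$.
\end{theorem}

This is one case of a general construction. Fix $n\geq2$ and integers
$k_i\geq2$, $i\in\Z/n$, not all equal to $2$. Write $\iota=(1,\ldots,1)$
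and $\e(x)=\exp(2\pi ix)$, and set:
\[
 K(x,y)=\sum_i(k_i-2)x_iy_i+\sum_i(x_i-x_{i+1})(y_i-y_{i+1}),\qquad
 m=K(\iota,\iota),\qquad D=\det K.
\]
The group $G=K^{-1}\Z^n/\Z^n$ has order $D$ and carries the quadratic form:
\[
 \nu(x)=\e\bigl(\tfrac12K(x,x)+\tfrac12K(\iota,x)\bigr),
\]
whose bicharacter $\e(K(x,y))$ is nondegenerate. A subgroup $H\leq G$ is
\emph{Lagrangian} if $|H|^2=D$ and $\nu|_H=1$.

\begin{theorem}\label{thm:general}
The cyclic Virasoro sum \eqref{eq:cyclic} is a strongly rational VOA $W$
of central charge $n-6m$. If $H\leq G$ is zero or Lagrangian, there are a
spherical fusion category $\FF$ and a simple, self-contragredient, regular,
$C_2$-cofinite, nonnegatively graded VOA $E\supset W$ with
$\Rep(E)\simeq_{\mathrm{ribbon}}Z(\FF)$. The invertible objects of $\FF$
have dimension $1$, and the other simple objects have negative dimension.
\begin{enumerate}
\item If $H=0$, then $\FF$ is a near-group category: its simple objects are
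$g\in G$ and $X$, with $X^2=\bigoplus_g g\oplus DX$.
\item If $H$ is Lagrangian, then $\FF$ has the Haagerup--Izumi fusion rules
for $G/H$. It is untwisted if $H$ is a direct summand of $G$.
\item If every $k_i$ is even, $Z(\FF)$ is braided equivalent to the module
category of a strongly rational VOA. If $D$ is odd, $4\mid m$ and $H$ is
Lagrangian, the same holds with a ribbon equivalence.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:families}
Every nontrivial finite abelian group on at most two generators occurs as
$G$ in Theorem~\ref{thm:general}(1). For every $N\equiv5,13\pmod{24}$, a
strongly rational VOA realizes the ribbon center of a spherical category
with the Haagerup--Izumi fusion rules for $\Z/N$.
\end{corollary}

The category in the last statement is not claimed to be untwisted. We do
not decide whether $Z(\HH_N)$ has a CFT-type realization for odd $N$, and
we do not realize the positive branch; see Section~\ref{sec:scope}.

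\subsection*{AI disclosure}
This article was written by an AI system. Its proofs have not been checked
by a human reader or by computer.

\subsection*{Background and method}
Haagerup--Izumi categories go back to Izumi \cite{Izumi}, and the problem
of realizing their centers was made explicit by Evans and Gannon
\cite{EG}. Untwisted examples exist at every odd order by Huang
\cite{Huang} and Gannon--Schopieray--Yadav \cite{GSY}. Unitary VOAs for the
Haagerup center itself are given in \cite{Riesen,HuangCFT}.

The cyclic Virasoro sum was proposed by Evans \cite{Evans}, following
Creutzig and Gaiotto \cite{CG}. The case $k=(N+2,2,\ldots,2)$ with $n=N$
odd is the subject of \cite{ER}, and our overall plan comes from there.
This includes the embedding in a lattice VOA with deformed conformal
vector, the transport of stress values around the cycle, and the route to
rationality through projectivity of the vacuum and \cite{EP}. It also
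includes the cancellation of a pointed factor by shifted lattice modules,
which adapts \cite{GR}. A deformation of the same shape appears in the Urod
algebra of \cite{BFL}.

No result of \cite{ER} is used in our proofs. We construct the frame by an
explicit formula and a cohomological vanishing argument. A single degree
bound for four-point functions then gives both simplicity and projectivity
of the vacuum. Finally we read the fusion rules from the endomorphisms of a
Lagrangian algebra. This needs neither a classification of $W$-modules nor
the splitting of a pointed factor, which is unavailable for even $D$.

\paragraph{Conventions.}
The \emph{Haagerup--Izumi fusion rules} for an abelian group have simple
objects $g$ and $g\rho$, with $\rho g=g^{-1}\rho$ and
$\rho^2=\one\oplus\bigoplus_g g\rho$. \emph{Untwisted} means that the
pointed subcategory has trivial associator. Modules are grading-restricted
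generalized modules, and $\Rep(V)$ is their category. \emph{Regular} means
that every weak module is a direct sum of simple ordinary modules.
\emph{Strongly rational} means simple, self-contragredient, rational,
$C_2$-cofinite and of CFT type. We write $\partial=L_{-1}$, and $o(a)$ for
the degree-preserving mode of $a$. Modules of a VOA extension are
identified with local modules for the corresponding algebra \cite{CKM}.

\section{The cyclic VOA}\label{sec:construction}

\subsection*{Virasoro modules}
The composite of the maps $x\mapsto k_i-1/x$ sends $[1,\infty)$ into a
bounded subset of $(1,\infty)$. Hence there are $\psi_i>1$ with:
\[
 \psi_i+\psi_{i-1}^{-1}=k_i,\qquad \lambda:=\prod_i\psi_i>1.
\]
The recurrence $x_{i+1}+x_{i-1}=k_ix_i$ has transfer matrix conjugate to:
\begin{equation}\label{eq:word}
 \varphi=\prod_i\begin{pmatrix}k_i-1&1\\k_i-2&1\end{pmatrix}.
\end{equation}
Thus $G\cong\operatorname{coker}(\varphi-1)$ and
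$\lambda+\lambda^{-1}=\operatorname{tr}\varphi=D+2$. The form $K_-$
obtained from $K$ by replacing one difference with a sum has determinant
$D+4$. The number $\lambda$ is irrational, and therefore so is every
$\psi_i$.

We call $i\in\Z/n$ a \emph{node}; the \emph{edge} $l$ joins the nodes $l$
and $l+1$. To it we attach the Virasoro VOA of central charge
$c_l=13-6(\psi_l+\psi_l^{-1})$, with modes $L^{(l)}_j$, and we put
$\partial_l=L^{(l)}_{-1}$. The tensor product of these VOAs is the
\emph{frame}. On edge $l$, the \emph{momentum} $\pm x$ corresponds to the
weight:
\[
 h_l(x)=\frac{x^2-(\psi_l-1)^2}{4\psi_l}.
\]
The \emph{label} $(r,s)$ means momentum $\psi_lr-s$, and $L_l(r,s)$ is the
simple module with this label. We use three standard facts.

\begin{enumerate}[label=(V\arabic*)]
\item A Verma module is reducible only if it has a label $(r,s)$ with
$r,s\in\Z_{\geq1}$. Its maximal submodule is then the simple Verma module
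with label $(r,-s)$, at level $rs$, where the Kac determinant has a simple
zero. For $r,s\in\Z_{\geq1}$, the Fock module with label $(-r,-s)$ is a
Verma module, and that with label $(r,s)$ is its dual \cite{IK}. Frame
modules therefore split into \emph{blocks}: on each edge, only the labels
$(r,s)$ and $(r,-s)$ with $r,s\in\Z_{\geq1}$ are linked.
\item The $C_1$-cofinite frame modules are the finite direct sums of
modules $\bigotimes_lL_l(r_l,s_l)$ with $r_l,s_l\in\Z_{\geq1}$. They obey
the $\mathfrak{sl}_2$ fusion rules in each index \cite{CJORY,McRaeD}. The
image of an intertwining operator on two such modules is again
$C_1$-cofinite \cite{MiyamotoC1}.
\item Let $u\in\{0,1\}^n$, and let $y$ be a primary generalized eigenvector
with momenta $x_l$. The frame module generated by the coefficients of an
intertwining operator $Y(a,z)y$, with
$a\in\bigotimes_lL_l(1+u_l,1+u_{l+1})$, is generated by generalized
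eigenvectors with momenta $x_l\pm u_l\psi_l\pm u_{l+1}$. Indeed, modulo
negative modes, the null vector on edge $l$ gives a polynomial identity
between the outgoing and incoming operators $L_0^{(l)}$. For the label
$(1,1)$ the two operators agree. For $(2,1)$ the identity is
$\prod_\pm(L_0^{\rm out}-h_l(x\pm\psi_l))=0$, where $L_0^{\rm in}=h_l(x)$.
For $(1,2)$ the shift is $\pm1$.
\end{enumerate}

\subsection*{The frame in a lattice VOA}
Let $a_l$ be an orthonormal basis of $\mathbb R^n$, and set:
\[
 \beta(x)=\sum_l\sqrt{2/\psi_l}\,(\psi_lx_l-x_{l+1})\,a_l,\qquad
 L=\beta(\Z^n),\qquad B=\beta(\iota)=\sum_lb_la_l.
\]
Then $(\beta(x),\beta(y))=2K(x,y)$, so $V_L$ can be built with trivial
cocycle. The commuting Virasoro vectors
$\omega^0_l=\frac12a_l(-1)^2\one+\frac12b_la_l(-2)\one$ have central
charges $c_l$. We grade by their sum $\omega^0$ and write $t=e^B$.

For $r\in\Q^n$, let $F(r)$ be the Fock module on $e^{\beta(\iota-r)/2}$. It
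has label $(r_l,r_{l+1})$ on edge $l$ and lowest weight $(K(r,r)-m)/4$. For
$\alpha\in\Z^n$, the \emph{sector} $\alpha$ of $V_L$ is $F(\iota-2\alpha)$.
Its lowest weight is the even integer:
\begin{equation}\label{eq:sector}
 \sum_i(k_i-2)\alpha_i(\alpha_i-1)+\sum_i(\alpha_i-\alpha_{i+1})^2.
\end{equation}

\begin{proposition}\label{prop:frame}
There are commuting Virasoro vectors $\omega_l\in(V_L)_2$ of central
charges $c_l$ such that $\omega_l-\omega_l^0$ lies in the sectors
$0\neq\alpha\in\Z_{\geq0}^n$, and:
\[
 \omega:=\sum_l\omega_l=\omega^0+\kappa\,\partial^2t,\qquad\kappa\neq0.
\]
\end{proposition}

\begin{proof}
In this proof $L_j^{(l)}$ and $\partial_l$ refer to $\omega_l^0$. We solve
the operator product relations by induction on $\sum\alpha_i$. They involve
only weights at most $3$. By \eqref{eq:sector}, the sectors that matter are
$1_I$ for a proper cyclic interval $I$, the sector $\iota$, some sectors
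$\iota+1_I$, and $2\iota$ when $m=1$.

\emph{Intervals.} Choose $\xi_i>0$, $i\in\Z$, with $\xi_{i+1}=\psi_i\xi_i$.
For $p<q$ set:
\[
 \delta_i=\xi_{i+1}-\xi_i,\qquad \gamma_i=\frac{\xi_{i+1}}{\delta_i},\qquad
 Y_{pq}=\frac{\xi_{p+1}\cdots\xi_q}{\delta_{p+1}\cdots\delta_{q-1}},
\]
so that $Y_{pl}Y_{lq}=\delta_lY_{pq}$. For $I=(p,q]$ with $q<p+n$, put
$\Phi_{pq}=Y_{pq}e^{\beta(1_I)}$. This vector is primary, of weight $1$ on
the edges $p,q$ and of weight $0$ on the others. Write
$\beta(1_I)=\sum_l\theta_l(I)b_la_l$. Then $\theta_p=1-\gamma_p$,
$\theta_q=\gamma_q$, $\theta_l=1$ for $p<l<q$, and $\theta_l=0$ on the
remaining edges. We define the component of $\omega_l$ in sector $1_I$ to
be:
\[
 \bigl(1_{l<q}\,\xi_{l+1}^{-1}-1_{l>p}\,\xi_l^{-1}\bigr)\Phi_{pq}
 \qquad(p\leq l\leq q),
\]
and zero on the remaining edges. This is invariant under translation by
$n$, and the sum over $l$ vanishes.

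Take $p\leq i\leq j<q$, and write $\partial_{\leq i}=\sum_{p\leq l\leq
i}\partial_l$. In sector $1_I$, the singular part of the product of
$\xi_{i+1}\sum_{p\leq l\leq i}\omega_l(z)$ with
$\xi_{j+1}\sum_{j<l\leq q}\omega_l(w)$ is obtained by applying to
$\Phi_{pq}(w)$ the operator:
\[
 \frac{\xi_{j+1}-\xi_{i+1}-\sum_{i<l\leq j}\delta_l}{(z-w)^2}
 +\frac{\xi_{j+1}\partial_{\leq j}-\xi_{i+1}\partial_{\leq i}
 -\sum_{i<l\leq j}\delta_l(\partial_{\leq l-1}+\gamma_l\partial_l)}{z-w}.
\]
The sums over $l$ come from $\Phi_{pl}(z)\Phi_{lq}(w)$. Both numerators
telescope to zero. Taking differences in $i$ and $j$ shows that distinct
$\omega_l$ commute in this sector. The Virasoro relations follow, because
$\sum_l\omega_l$ has no interval components and $\Phi_{pq}$ is primary of
weight $2$ for $\omega^0$.

\emph{The other sectors.} Suppose the relations hold below $\alpha$. By the
Jacobi identity, their defect in sector $\alpha$ is a $2$-cocycle of the
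Lie conformal algebra $\mathrm{Vir}^{\oplus n}$ with values in
$F=F(\iota-2\alpha)$. The components of the $\omega_l$ in $F$ change it by
an arbitrary coboundary. By \cite[Sections 2 and 6]{BKV}, its class lies in
a group which vanishes if the continuous cohomology
$H^q(\mathfrak w^{\oplus n},F)$ vanishes for $q=2,3$. Here
$\mathfrak w=\operatorname{span}\{L_j:j\geq-1\}$. This cohomology is the
tensor product of the cohomologies of the $n$ edges, and each of those is
computed in $L_0$-weight zero.

It therefore vanishes if some edge has nonintegral weight. Sector
$\iota+1_I$ has an edge with label $(-1,-3)$ and weight $2/\psi_l-1$. In
sector $2\iota$ with $m=1$, the edge weights $2(\psi_l-1)^2/\psi_l$ are
positive with sum $2$. If they were all integers, each would be $1$, which
forces $\psi_l=2$.

In sector $\iota$, each factor is the Verma module of weight $0$, with top
vector $t_l$. It has $H^0=0$. A $1$-cocycle $c$ of weight zero vanishes on
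$L_j$ for $j>0$ and has $c(L_{-1})\in\C L_{-1}t_l$. Then
$2c(L_0)=L_1c(L_{-1})=0$, so $c$ is a coboundary. Thus the total cohomology
starts in degree at least $2n\geq4$. This proves existence.

\emph{The sum.} The derivation $(\omega-\omega^0)_{(0)}$ kills each
$\omega_l$, so it commutes with $\omega_{(1)}$. But it raises degrees by
one, and the generalized eigenspaces of $\omega_{(1)}$ are the homogeneous
spaces. Hence it is zero. Applying it to the vectors $a_l(-1)\one$ gives
$\omega-\omega^0=\partial v$, where $v$ has weight $1$. By
\eqref{eq:sector}, $v=\sum_lg_l\partial_lt$. Both $\omega_{(1)}$ and
$\omega^0_{(1)}$ act by $2$ on $\omega_l$, so $v_{(0)}\omega_l=0$. In
sector $\iota$ this says
$\sum_{l'}(g_l-g_{l'})\partial_l\partial_{l'}t=0$. Hence
$v=\kappa\partial t$.

\emph{The constant $\kappa$.} Fix $i<j<i+n$. Put $e=\omega_i$ and
$f=\omega-\omega_i$. Let $e^0,f^0$ be their components in sector $0$, and
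$A_e,A_f$ those in sector $\iota$. In weight $2$, sector $\iota$ has the
basis $L^{(l)}_{-2}t$, $\partial_l\partial_{l'}t$. Let $[\,\cdot\,]$ denote
the coefficient of $\partial_i\partial_jt$, so that $[A_e+A_f]=2\kappa$.
Let $Q_p$ be the contribution of complementary intervals to $e_{(p)}f$, and
write $f^0_{(3)}A_e=ct$. By skew-symmetry, $e_{(2)}f=e_{(1)}f=0$ gives:
\begin{align*}
 e^0_{(2)}A_f-f^0_{(2)}A_e+c\,\partial t+Q_2&=0,\\
 e^0_{(1)}A_f+f^0_{(1)}A_e-\partial\bigl(f^0_{(2)}A_e\bigr)
 +\tfrac12c\,\partial^2t+Q_1&=0.
\end{align*}
Now $e^0_{(2)}A_f\in\C\partial_it$, while $f^0_{(2)}A_e$ has no
$\partial_it$ term. If $Q$ is the coefficient of $\partial_jt$ in $Q_2$,
then that in $f^0_{(2)}A_e$ is $c+Q$. The second equation gives
$2\kappa=Q-[Q_1]$.

Since $(\beta(1_I),\beta(1_{I^c}))=-4$, the ordered pair $(I,I^c)$
contributes $\theta_j(I)(1-\theta_i(I))$ to $Q-[Q_1]$, times the
coefficients of $e^{\beta(1_I)}$ in $e$ and of $e^{\beta(1_{I^c})}$ in $f$.
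These are both nonzero only for the intervals $(i,q]$ and $(q,i+n]$. In
either order their product is $\delta_qC$, where
$C=Y_{i,i+n}/(\xi_{i+1}\xi_{i+n})>0$. With $\theta=\theta_j((i,q])$ and
$i<q<i+n$, we have $\sum_q\delta_q\theta=\xi_{i+n}$ and
$\sum_q\delta_q(1-\theta)=-\xi_{i+1}$. Therefore:
\[
 2\kappa=C\sum_q\delta_q\bigl(\gamma_i\theta+(1-\gamma_i)(1-\theta)\bigr)
 =C(\lambda+1)\frac{\xi_i\xi_{i+1}}{\delta_i}\neq0.\qedhere
\]
\end{proof}

From now on $V_L$ has conformal vector $\omega$ and frame $(\omega_l)$. The
operators $L_0$ and $L_{-1}$ are unchanged, and $V_L$ is nonnegatively
graded with $(V_L)_0=\C\one\oplus\C t$. We have
$L_1a_l(-1)\one=-b_l(\one+2\kappa t)$ and $L_1\partial_lt=0$. Thus
$L_1(V_L)_1$ is spanned by:
\[
 t'=\one+2\kappa t.
\]
By \cite{Li}, $V_L$ has a nondegenerate invariant form with
$\langle\one,\one\rangle=1$ and $\langle\one,t'\rangle=0$.

\subsection*{The integrable part}
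Put $\overline V=\bigoplus_{r\in\Z^n}F(r)$, with its lattice intertwining
operators. The vectors $\omega_l-\omega_l^0$ map $F(r)$ into the
$F(r-2\alpha)$ with $0\neq\alpha\geq0$. So the $F(r)$, with the undeformed
action, are the quotients of a frame filtration. For $x\in\Z_{\geq0}^n$
set:
\[
 L[x]=\bigotimes_lL_l(1+x_l,1+x_{l+1}),\qquad
 h[x]=\tfrac12K(\iota,x)+\tfrac14K(x,x).
\]
The number $h[x]$ is the lowest weight of $L[x]$.

\begin{proposition}\label{prop:integrable}
The module $\overline V$ has exactly one frame submodule isomorphic to
$L[x]$. Its top vector $v_x$ has leading term $e^{-\beta(x)/2}$. The
product of $L[x]$ and $L[x']$ lies in the sum of the $L[x'']$ with
$|x_i-x'_i|\leq x''_i\leq x_i+x'_i$ and $x''\equiv x+x'\pmod2$. The
component of $Y(v_x,z)v_{x'}$ in $L[x+x']$ begins with a nonzero multiple
of $z^{K(x,x')/2}v_{x+x'}$.
\end{proposition}

\begin{proof}
Put $r=\iota+x$. The block containing $L[x]$ is filtered by the
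$F(\epsilon r)$, where $\epsilon\in\{\pm1\}^n$ acts coordinatewise. It has
$F(r)\supset L[x]$ as a quotient, and the tensor product $\Delta=F(-r)$ of
Verma modules as a submodule. Every other $\epsilon$ changes sign on at
least two edges, and raises the weight on each of them.

Let $v_-$ be the top vector of $\Delta$, and let $v_+$ be a generalized
eigenvector lifting the top vector of $F(r)$. Then $v_+$ is primary, and
the nilpotent part of $L_0^{(l)}$ sends it to some $\zeta_lv_-$. Let
$\chi_l$ be the singular vector operator on edge $l$. The vector
$\chi_lv_+$ has its weight raised on only one edge, so it lies in $\Delta$.
Hence $\chi_lv_+=\eta v_-$ for some polynomial $\eta$ in the negative modes
of edge $l$.

Let $\mathsf G(h)$ be the Gram matrix at this level. Applying positive
modes gives $\zeta_l\mathsf G'(h)\chi_l=\mathsf G(h)\eta$, and hence
$\zeta_l\chi_l^{\mathsf t}\mathsf G'(h)\chi_l=0$. The Kac determinant has a
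simple zero, so $\zeta_l=0$. Thus $\chi_lv_+$ is singular, and equals
$g_l\chi_lv_-$ for a scalar $g_l$. Applying $\chi_l\chi_{l'}$ to $v_+$ shows
that all the $g_l$ have one value $g$. So $v_x=v_+-gv_-$ generates $L[x]$,
and no other line in $\C v_+\oplus\C v_-$ does. The statements on products
follow from (V2) and from the leading terms.
\end{proof}

We obtain a conformal subalgebra $W\subset V_L$ and $W$-modules
$J_\epsilon$, for $\epsilon\in P=(\Z/2)^n$:
\begin{equation}\label{eq:cyclic}
 W=\bigoplus_{x\in2\Z_{\geq0}^n}L[x],\qquad
 J_\epsilon=\bigoplus_{x\geq0,\ x\equiv\epsilon}L[x].
\end{equation}
The VOA $W$ is of CFT type, with $W_1=0$ and central charge
$\sum c_l=n-6m$. Representing $\epsilon$ in $\{0,1\}^n$, the lowest weight
of $J_\epsilon$ is $h[\epsilon]$, which is positive for $\epsilon\neq0$.

\section{Simplicity and regularity}\label{sec:regular}

The products of the $J_\epsilon$ have fractional exponents. We adjoin a
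lattice so that ordinary vertex algebra identities apply. For a large
integer $M$, choose a linear map $f$ from $\Z^n$ to a Euclidean space with
$(f(y),f(y'))=2My\cdot y'-\frac12K(y,y')$, and put $\Lambda_0=f(2\Z^n)$.
The vectors $\beta(x)/2+f(y)$ with $x\equiv y\pmod2$ form an even lattice
$\widehat L$. Its vertex algebra contains:
\[
 \widehat W=\bigoplus_{\epsilon\in P}J_\epsilon\otimes
 V_{\Lambda_0+f(\epsilon)}.
\]
Shift the conformal vector of $V_{\Lambda_0}$ so that the weight of
$e^{f(y)}$ becomes $\frac12|f(y)|^2-\frac12K(\iota,y)$. For large $M$, this
makes $\widehat W$ an integer graded VOA of CFT type.

A $\widehat W$-module has the form
$\bigoplus_\mu M_\mu\otimes V_{\Lambda_0+\mu}$. Removing the lattice
operators leaves intertwining operators $Y(a,z)$, $a\in J_\epsilon$, with
rational exponents on $\bigoplus_\mu M_\mu$. We call this sum an
\emph{extended module}. Examples are $\overline V$, which comes from
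$V_{\widehat L}$, and $\overline W=\bigoplus J_\epsilon$.

\subsection*{A degree bound}
For $0\neq u\in\{0,1\}^n$, write
$Y(v_u,z)v_u=\sum_{j\geq0}z^{j-2h[u]}w_j(u)$ with $w_j(u)\in W_j$.

\begin{lemma}\label{lem:degree}
Let $v\in M_\mu$ and $v'\in M_\mu^\vee$ be homogeneous of the same weight.
Suppose that the exponents of $Y(v_u,z)v$ lie in $\sigma+\Z_{\geq0}$. Then:
\[
 \sum_{j\geq0}\zeta^j\langle v',o(w_j(u))v\rangle=(1+\zeta)^\sigma\Pi(\zeta)
\]
for a polynomial $\Pi$ of degree at most $-2\sigma$. Moreover, $\Pi=0$ if
and only if $\langle v',Y(v_u,z)Y(v_u,w)v\rangle=0$. In particular,
$\sigma>0$ and $\langle v',v\rangle\neq0$ force $w_0(u)=0$.
\end{lemma}

\begin{proof}
Apply rationality and commutativity of products to $v_u\otimes e^{\pm f(u)}$
and divide out the lattice correlator. The product
$\langle v',Y(v_u,z)Y(v_u,w)v\rangle$ becomes
$(zw)^\sigma(z-w)^{-2h[u]}$ times a polynomial. The whole expression is
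homogeneous of degree $-2h[u]$, so the polynomial is homogeneous of degree
$-2\sigma$. Now use associativity and put $w=1$, $z=1+\zeta$.
\end{proof}

Suppose that an extended module has no weights below $-m/4$, and that all
momenta vanish in weight $-m/4$. We call the generalized eigenspace of that
weight its \emph{ground space}. The ground space of $\overline V$ is
spanned by $s=e^{B/2}$.

\begin{lemma}\label{lem:ground}
For $u\in\{0,1\}^n$ and $a\in L[2u]$, the operator $o(a)$ acts on the
ground space as a polynomial in the $L_0^{(l)}$ which does not depend on
the module.
\end{lemma}

\begin{proof}
Ground vectors are primary. By the Ward identities, $o(a)$ is a universal
sum of terms $p\,o(v_{2u})\,p'$, with $p,p'$ polynomials in the
$L_0^{(l)}$. So it suffices to treat $v_{2u}$ with $u\neq0$.

By (V3), $Y(v_u,z)$ takes a ground vector to weights in
$(K(u,u)-m)/4+\Z_{\geq0}$. Thus Lemma~\ref{lem:degree} applies with
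$-2\sigma=K(\iota,u)$. It expresses every $o(w_j(u))$ as a universal linear
combination of those with $j\leq K(\iota,u)$. Since
$h[2u]=K(\iota,u)+K(u,u)$, these last $w_j(u)$ involve only summands
$L[2u']$ with $u'<u$. For $j=h[2u]$, the vector $w_j(u)$ is a nonzero
multiple of $v_{2u}$ modulo such summands. Induction on $u$ completes the
proof.
\end{proof}

Let $A^\uparrow$ be the mode of $v_\iota$ taking weight $-m/4$ to weight
$0$, and let $A^\downarrow$ be the mode in the other direction. In
$\overline V$ we have:
\begin{equation}\label{eq:updown}
 A^\uparrow s\in\C^\times t',\qquad A^\downarrow t'\in\C^\times s.
\end{equation}
Indeed, leading terms show that $A^\uparrow s$ and $A^\downarrow t$ are
nonzero. The vectors $v_\iota$ and $s$ are quasiprimary of different
weights, so $\langle\one,Y(v_\iota,z)s\rangle=0$. This proves the first
claim. The second follows from $A^\downarrow\one=0$ and $\kappa\neq0$.

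\begin{proposition}\label{prop:simple}
The VOAs $W$ and $\widehat W$ are simple, and $w_0(e_i)\neq0$ for all $i$.
The invariant form is nondegenerate on $W$, so $V_L=W\oplus T$ with
$T=W^\perp$ and $T_0=\C t'$.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the sum of the $L[x]$ for which $L[x]\times L[x]$ has
no vacuum component. It is the largest proper ideal of $\overline W$. Let
$Z=\{i:w_0(e_i)=0\}$. If $x_i>0$ for some $i\in Z$, then
$L[x]\subset\mathcal I$ by the last claim of
Proposition~\ref{prop:integrable}.

Conversely, let $x\neq0$ vanish on $Z$. Since $K(x,x)>0$, some $i$ has
$x_i>0$ and $K(x,e_i)>0$. If $Y(v_{e_i},z)v_x$ had no component in
$L[x-e_i]$, Lemma~\ref{lem:degree} would apply with $\sigma=K(x,e_i)/2>0$
and give $i\in Z$. So $L[x]$ generates $L[x-e_i]$, and by induction it
generates the vacuum. Thus $L[x]\subset\mathcal I$ exactly when the support
of $x$ meets $Z$.

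If the support of $u$ meets $Z$, then all $w_j(u)$ lie in $\mathcal I$. The
induction in Lemma~\ref{lem:ground}, restricted to such $u$, shows that all
$o(w_j(u))$ kill $s$. If $Z\neq\emptyset$, take $u=\iota$.
Lemma~\ref{lem:degree} then gives $A^\downarrow A^\uparrow s=0$, contrary
to \eqref{eq:updown}. Hence $Z=\emptyset$ and $\mathcal I=0$, and all the
assertions follow.
\end{proof}

\subsection*{Cofiniteness}

\begin{proposition}\label{prop:c2}
The VOA $W$ is $C_2$-cofinite.
\end{proposition}

\begin{proof}
The fixed points of a finite solvable group on a simple, $C_2$-cofinite VOA
of CFT type are $C_2$-cofinite \cite{Miyamoto}. As $W\otimes V_{\Lambda_0}$
is the fixed point subalgebra of the dual group of $P$, it suffices to show
that $R=\widehat W/C_2(\widehat W)$ is finite dimensional.

Write $\widehat W_x=L[x]\otimes V_{\Lambda_0+f(x)}$. By the null vectors,
its image in $R$ is a finite module over $\C[\omega_0,\ldots,\omega_{n-1}]$.
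It is generated, under modes $a_{(p)}$ with $p\leq0$ of the frame and of
$V_{\Lambda_0}$, by vectors $v_x\otimes e^\mu$ with $\mu$ in a finite set
independent of $x$. These modes preserve $C_2(\widehat W)$.

For large $x$, positivity of $K$ gives an $i$ with $x_i>0$ and $K(x,e_i)$
large. By Proposition~\ref{prop:integrable}, $v_x\otimes e^\mu$ is then a
multiple of:
\[
 (v_{e_i}\otimes e^{f(e_i)})_{(p)}(v_{x-e_i}\otimes e^{\mu-f(e_i)}),
 \qquad p\leq-2,
\]
modulo $\widehat W_{x-2e_i}$. So finitely many $\widehat W_x$ span $R$, and
$R$ is finite over $\C[\omega_0,\ldots,\omega_{n-1}]$. It remains to show
that every character $\chi$ of $R$ has $\tau_l:=\chi(\omega_l)=0$.

Fix $i$, and take $a\in L[e_i]\otimes e^{f(e_i)}$ and
$b\in L[e_i]\otimes e^{-f(e_i)}$. Then $\chi(a_{(p)}b)=0$ for $p\leq-2$.
Since $w_0(e_i)\neq0$, there is a least $p$ for which the form
$\Psi(a,b)=\chi(a_{(p)}b)$ is nonzero. The iterate formula and the
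minimality of $p$ give:
\[
 \Psi(L_{-2}^{(l)}a,b)=\tau_l\Psi(a,b),\qquad
 \Psi(L^{(l)}_{-j}a,b)=0\quad(j\geq3).
\]
They also give $\chi((\partial a)_{(p)}b)=0$ and
$\chi((f(e_i)(-1)a)_{(p)}b)=0$. The latter uses that Heisenberg vectors are
nilpotent modulo $C_2(V_{\Lambda_0})$. Hence
$\Psi((\partial_{i-1}+\partial_i)a,b)=0$, and so
$\Psi((\partial_i^2-\partial_{i-1}^2)a,b)=0$.

The null vectors of $L[e_i]$ are given by
$\partial_i^2-\psi_iL_{-2}^{(i)}$ and
$\partial_{i-1}^2-\psi_{i-1}^{-1}L_{-2}^{(i-1)}$. It follows that
$\psi_i\tau_i=\tau_{i-1}/\psi_{i-1}$. Going around the cycle gives
$\lambda^2\tau_i=\tau_i$, so $\tau_i=0$.
\end{proof}

Consequently $\Rep(W)$ is a finite braided tensor category \cite{Huang09}.
The $J_\epsilon$ are simple currents, since they come from the graded
pieces of the simple VOA $\widehat W$ \cite{McRaeO}. They have monodromy
$\pm1$ with any indecomposable module $M$. Tensoring $M$ with a
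$V_{\Lambda_0}$-module of opposite monodromy and inducing to $\widehat W$
gives an extended module $\overline M=\bigoplus_\epsilon J_\epsilon\boxtimes
M$. This construction is exact.

\begin{lemma}\label{lem:minimal}
All weights of $W$-modules are at least $-m/4$, with equality only if all
momenta vanish. Exactly one simple module $O$ has weight $-m/4$, and its
lowest weight space is one dimensional.
\end{lemma}

\begin{proof}
Let $y$ be an eigenvector of lowest weight in a simple module, with momenta
$x_l$. Since $w_0(e_i)\neq0$, we have $Y(v_{e_i},z)y\neq0$. Its exponents
are rational, so (V3) shows that $x_i\pm x_{i-1}/\psi_{i-1}$ is real for
some sign. Going around the cycle shows that every $x_l$ is real. The
weight of $y$ is $\sum_lx_l^2/4\psi_l-m/4$, which proves the first claim.

Next, $W$ is strongly generated by the $L[2u]$ with $u\in\{0,1\}^n$. To see
this, write $0\neq x=2u+2x'$, where $u$ is the indicator of the support of
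$x$. Then $K(u,x')\geq0$. By Proposition~\ref{prop:integrable}, $v_x$ is a
multiple of $(v_{2u})_{(p)}v_{2x'}$ with $p\leq-1$, modulo lower summands.
The span of normally ordered products of the proposed generators is stable
under negative frame modes, so induction applies.

By Lemma~\ref{lem:ground}, Zhu's algebra therefore acts on a ground space
through universal polynomials in the $L_0^{(l)}$. This gives the uniqueness
of $O$ and the dimension of its top. It exists because $s\in\overline V$.
\end{proof}

\subsection*{Projectivity of the vacuum}
Let $y$ be a primary generalized eigenvector in an extended module, with
labels $(p,1)$ and $(1,p')$ on the edges $i-1$ and $i$, where
$p,p'\in\{-1,0,1\}$. Let $f_iy$ be the component of $Y(v_{e_i},z)y$ with
labels $(p,0)$ and $(0,p')$ on these edges, and unchanged weights
elsewhere.

\begin{lemma}\label{lem:lower}
Suppose that $y\neq0$ is an eigenvector of all the $L_0^{(l)}$.
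\begin{enumerate}
\item The vector $f_iy$ is zero or a primary eigenvector. It is nonzero if
$(p,p')\neq(1,1)$.
\item Suppose $y$ has labels $(r_l,\pm r_{l+1})$ with $r\in\{0,1\}^n$, and
that its edge weights are not all zero. Then a product of operators $f_i$,
depending only on the labels, takes $y$ to a nonzero ground vector.
\item If all edge weights of $y$ are zero, then for each $i$ we have
$f_iy=0$ if and only if $\partial y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (V3), the label at node $i$ becomes $0$ or $2$ on each of the two edges.
Unequal choices change the total weight by an irrational number, and are
excluded. The two remaining choices lie in different blocks. The
null-vector polynomials have simple roots here. Hence the component with
labels $(p,0),(0,p')$ is generated by $f_iy$, which is a primary
eigenvector if nonzero. If $f_iy=0$, Lemma~\ref{lem:degree} applies with
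$\sigma=(2-p-p')/2$, and $w_0(e_i)\neq0$ forces $p=p'=1$. This proves (1).

For (2), if $r=\iota$, first lower a node on an edge with label $(1,-1)$.
Then repeatedly lower a node with $r_i=1$ adjacent to a node with value
$0$.

For (3), suppose $f_iy=0$. Then the lower block is absent from $Y(a,z)y'$
for all $a\in L[e_i]$ and all frame descendants $y'$ of $y$. If
$\partial_iy\neq0$, it is a primary eigenvector with $p'=-1$, contrary to
(1). So $\partial_iy=0$. Conversely, if $\partial_iy=0$, then $y$ generates
the vacuum module on edge $i$, which forces $f_{i+1}y=0$. Go around the
cycle. Finally, $\partial y=0$ if and only if all the $\partial_ly$ vanish,
since these have distinct edge weights.
\end{proof}

\begin{proposition}\label{prop:rational}
The VOA $W$ is strongly rational.
\end{proposition}

\begin{proof}
Suppose that $0\to S\to M\to W\to0$ is nonsplit, with $S$ simple. Lift
$\one$ to a vector $x$ in the frame block of the vacuum, with generalized
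edge weights zero. It is primary. No lift of $\one$ is killed by
$\partial$, since such a vector would give a splitting \cite{Li}. In
particular $0\neq\partial x\in S_1$, so $S\not\cong W$.

\emph{Identification of $S$.} The vacuum block of $S$ contains a primary
eigenvector $y$. If all its edge weights vanish, some $\partial_ly$ is
nonzero, because $S\not\cong W$; replace $y$ by this vector. By
Lemma~\ref{lem:lower}(2), $J_\iota\boxtimes S$ contains a ground vector,
and so is isomorphic to $O$.

Now take a composition series of $T$ and extend it inside $\overline V$. By
\eqref{eq:updown}, the vectors $t'$ and $s$ appear at the same step. That
composition factor of $T$ is therefore $J_\iota\boxtimes O\cong S$. Hence
$S_0$ is spanned by one vector $t_S$, with edge weights zero and
$\partial t_S\neq0$. By Lemma~\ref{lem:lower}(3), $f_it_S\neq0$ for all
$i$.

\emph{Absence of Jordan blocks.} Write $L_0^{(l)}x=\zeta_lt_S$. The
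operator $f_i$ changes the momentum on edge $i$ from $\psi_i-1$ to $-1$,
and that on edge $i-1$ from $\psi_{i-1}-1$ to $\psi_{i-1}$. By (V3), the
nilpotent part of $L_0^{(l)}$ sends $f_ix$ to $g_l\zeta_lf_it_S$, where
$g_l$ is the derivative of the outgoing weight with respect to the incoming
one:
\[
 g_i=\frac{-1}{\psi_i-1},\qquad g_{i-1}=\frac{\psi_{i-1}}{\psi_{i-1}-1},
 \qquad g_l=1\ \text{otherwise}.
\]
The nilpotent part of the total $L_0$ commutes with $f_i$, so
$\sum_l(g_l-1)\zeta_l=0$. For $\zeta'_l=\zeta_l/(\psi_l-1)$ this reads
$\psi_i\zeta'_i=\zeta'_{i-1}$. Since $\lambda\neq1$, all $\zeta_l$ vanish.

\emph{The splitting.} Thus $M_0=\C x\oplus\C t_S$ consists of primary
eigenvectors. The map $f_{n-1}\cdots f_0$ sends $M_0$ to the ground space
of $\overline M$. This is the ground space of $\overline S$, and is one
dimensional. So the map kills some $y\neq0$. By Lemma~\ref{lem:lower}(1) we
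have $f_0y=0$, and by (3) we have $\partial y=0$. Then $y\notin S$, and a
multiple of $y$ lifts $\one$. This is a contradiction.

Hence $W$ is projective, and for every simple $X$ the surjection
$X^\vee\boxtimes X\to W$ splits. Finiteness of the category and right
exactness of $\boxtimes$ bound the length of $X^{\boxtimes j}$
exponentially in $j$. By \cite[Theorem 1.1]{EP}, an indecomposable object
$X$ of a braided category is rigid if the unit is a summand of some
$Y\boxtimes X$ and $\dim\End(X^{\boxtimes j})<j!$ for some $j$. So every
simple object is rigid, and hence projective. Thus $\Rep(W)$ is semisimple.
For a nonnegatively graded $C_2$-cofinite VOA, every weak module is a sum
of grading-restricted generalized modules \cite[Section 2]{McRae}. So $W$
is regular.
\end{proof}

\section{Lattice modules and their dimensions}\label{sec:dimensions}

The category $\Rep(W)$ is modular \cite{Huang08}. We use two results of
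\cite[Corollary 4.7 and Theorem 4.10]{CMSY}. Let $V$ be simple,
self-contragredient, nonnegatively graded and $C_2$-cofinite, with
semisimple module category, and let $A\supset V$ be a simple extension.
Then $\Rep(V)_A$ is a fusion category, so $A$ is a connected \'etale
algebra. If $A$ is nonnegatively graded, it inherits all the listed
properties of $V$.

The simple $V_L$-modules are $V_y=V_{L+\beta(y)/2}$, for $y$ in
$\Gamma=K^{-1}\Z^n/2\Z^n$. The $2$-torsion subgroup of $\Gamma$ is $P$, and
$\Gamma/P=G$. The self-braiding of $V_y$ is $\e(q(y))$ and its dimension is
$d(y)$, where:
\[
 q(y)=\tfrac14K(y,y),\qquad d(y)=(-1)^{K(\iota,y)}.
\]
Thus $d$ is the monodromy with $\iota\in P$.

\begin{proposition}\label{prop:modules}
The $W$-module $T$ is simple, with $\FPdim T=\lambda$ and
$\dim T=\lambda^{-1}$. For all $y,y'\in\Gamma$:
\[
 \dim\Hom_W(V_y,V_{y'})=\delta_{y,y'}+\delta_{y,-y'}.
\]
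If $y\notin P$, then $V_y$ is simple over $W$ and its invariant bilinear
form is symmetric.
\end{proposition}

\begin{proof}
Let $M\subset V_y$ be a nonzero $W$-submodule, and order the charges
lexicographically. The span of the leading terms of $M$ is stable under the
$\omega_l^0$ and under $e^{-\beta(e_i)}$, the leading term of $v_{2e_i}$.
It therefore meets $F(r)$ for every $r\in\iota-y+2\Z^n$ whose entries are
all large. By (V1), $M$ then has the simple socle of $F(r)$ as a frame
composition factor. Among all the Fock modules $F(r')$, $r'\in\Q^n$, this
factor occurs only for $r'=\pm r$, once in each.

It follows that $\Hom_W(V_y,V_{y'})=0$ unless $y'=\pm y$. Moreover, $V_y$
is simple for $y\notin P$, and has at most two simple summands for
$y\in P$. So $T$ is simple, and $V_y=J_y\oplus J_y\boxtimes T$ for
$y\in P$. These two summands are not isomorphic, because
$\partial t'\neq0$.

Restriction from local modules intertwines the modular $S$-matrices
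\cite[Theorem 4.1]{KO}. Hence the matrix
$\mathsf Z_{yy'}=\dim\Hom_W(V_y,V_{y'})$ commutes with the $S$-matrix of
$V_L$. Since $\mathsf Z_{y0}=2\delta_{y,0}$, this gives
$\sum_{y'}\mathsf Z_{yy'}d(y')=2d(y)$. The formula for $\mathsf Z$ follows.

Suppose $y\notin P$ and $r\in\iota-y+2\Z^n$. Since $Kr\in\Z^n$, two
consecutive integral entries of $r$ would make all entries integral. So
$F(r)$ is simple, and for large $r$ it forms a whole frame block of $V_y$.
The invariant form is nondegenerate on its one-dimensional top, and hence
is symmetric.

To compute dimensions, put $K_+=K$ and:
\[
 \Theta_\pm=\prod_{j\geq1}(1-\mathsf q^j)^{-n}
 \sum_{r\in\iota+2\Z^n}\mathsf q^{(K_\pm(r,r)-m)/4}.
\]
Up to a common power of $\mathsf q$, (V1) gives
$\ch W=(\Theta_+-\Theta_-)/2$, while $\ch V_L=\Theta_+$. As
$\mathsf q\to1^-$, we have $\Theta_+/\Theta_-\to\sqrt{(D+4)/D}$, and so
$\ch T/\ch W\to\lambda$.

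By modular invariance \cite{Zhu,Huang08} and Lemma~\ref{lem:minimal},
$\ch M/\ch W$ tends to $S_{M,O}/S_{W,O}$ for every $M$. This character of
the fusion ring is nonnegative, so it is $\FPdim$. Hence
$\FPdim T=\lambda$. Since $O=J_\iota\boxtimes T$ and $T$ centralizes
$J_\iota$, we also get $S_{T,T}=\lambda S_{W,T}$. Finally, $W$ and $T$
occur only in $V_0$, once each, so the intertwining of $S$-matrices gives
$S_{W,W}+S_{T,W}=S_{W,T}+S_{T,T}$. Dividing by $S_{W,W}$ yields
$\lambda\dim T=1$.
\end{proof}

\section{An explicit VOA for the center}\label{sec:extension}

Let $H\leq G$ be zero or Lagrangian. Put $I=\{2x:x\in H\}\leq\Gamma$, so
that $q=0$ and $d=1$ on $I$. Its orthogonal complement $I^\perp$ contains
$P$, and $I^\perp/P=H^\perp$.

\begin{lemma}\label{lem:lattice}
There are an even positive definite lattice $\Lambda$ with discriminant
form $(I^\perp/I,-q)$ and a vector $\eta\in\Lambda^*$ in the class of
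$\iota$ with the following properties. If $\iota\in I$, then $\eta=0$.
Otherwise $\varrho=|\eta|^2/2$ lies in $(0,1]$, and every
$\mu\in\Lambda^*\setminus\Z\eta$ satisfies $|\mu-\eta|^2>2$.
\end{lemma}

\begin{proof}
Every nondegenerate finite quadratic form is the discriminant form of an
even positive definite lattice $\Lambda_1$ \cite{Nikulin}. This settles the
case $\iota\in I$.

We first arrange that $\Lambda_1^*$ has no nonzero vector of norm at most
$2$. Choose $v\in\Lambda_1$ and an odd prime $p\nmid\det\Lambda_1$ such
that $p\nmid(v,\mu)$ for each such vector $\mu$. Choose $w$ in a sum of
$p^2$ Leech lattices, with no coordinate in $p$ times the Leech lattice and
with $2p^2$ dividing $|v+w|^2$. The Kneser $p$-neighbor of the direct sum
with respect to $v+w$ has the same discriminant form. A dual vector with
nonzero Leech component has norm at least $4$. A dual vector with zero
Leech component is some $\mu\in\Lambda_1^*$ with $p\mid(v,\mu)$. So the
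neighbor has the required property.

Now take any even positive definite lattice with form $(I^\perp/I,-q)$, and
a dual vector $\eta_0$ in the class of $\iota$. Write
$|\eta_0|^2/2=\varrho+j$, with $\varrho\in(0,1]$ and $j\in\Z$. Add a
hyperbolic plane with isotropic basis $e,e'$, and put $\eta=\eta_0+e-je'$.
Then $|\eta|^2/2=\varrho$, and $\eta$ is primitive in the dual lattice. The
enlarged lattice is glued from $2\Z\eta$ and its orthogonal complement.
Replace the complement by a positive definite $\Lambda_1$ as above with the
same discriminant form, and keep the glue. The resulting $\Lambda$ has the
same discriminant form, with $\eta$ in the same class and primitive in
$\Lambda^*$. Every $\mu\in\Lambda^*\setminus\Z\eta$ has nonzero projection
to $\Lambda_1^*$, which proves the last claim.
\end{proof}

Let $U$ be $V_\Lambda$ with its conformal vector shifted by $\eta(-2)\one$
\cite{DM}. Then $e^\mu$ has weight $(|\mu-\eta|^2-|\eta|^2)/2$. For
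$\eta\neq0$ this is positive unless $\mu\in\{0,\eta,2\eta\}$, where it is
$0$, $-\varrho$ and $0$. Since $2\eta\in\Lambda$, the VOA $U$ is regular,
self-contragredient and nonnegatively graded. Its module $V_{\Lambda+y}$
has self-braiding $\e(-q(y))$ and dimension $d(y)$. Define:
\begin{equation}\label{eq:E}
 E=\bigoplus_{\epsilon\in P}J_\epsilon\otimes V_{\Lambda+\epsilon}
 \quad\subset\quad
 \BB=\bigoplus_{y\in I^\perp}V_y\otimes V_{\Lambda+y}.
\end{equation}
Here $\BB$ is the vertex algebra of an even unimodular lattice, and it is
integer graded. The subalgebra $E$ is a simple current extension of
$W\otimes U$, and hence is simple. For $\epsilon\neq0$, the weights of the
corresponding summand are integers greater than $-1$. So $E$ is
nonnegatively graded. By the results quoted in
Section~\ref{sec:dimensions}, $E$ is self-contragredient and $C_2$-cofinite
with semisimple module category. It is regular, as in
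Proposition~\ref{prop:rational}.

The algebra $\BB$ is connected \'etale in the modular category $\Rep(E)$.
It has trivial twist and no nontrivial simple local modules, so it is
Lagrangian. Put:
\[
 \FF=\Rep(E)_{\BB}.
\]
By \cite[Corollary 4.1]{DMNO}, $\Rep(E)\simeq Z(\FF)$. This equivalence is
ribbon for the spherical structure that $\FF$ inherits from $\Rep(E)$
\cite[Section 1]{KO}.

\subsection*{The fusion rules}
We use the algebra isomorphism \cite{Ostrik,Shimizu}:
\[
 K_0(\FF)\otimes\C\cong\End_E(\BB),
\]
under which an object acts by a loop encircling $\BB$. Rotating the loop
shows that duality corresponds to transposition for the invariant form of
$\BB$.

Write $\BB=\bigoplus_{x\in H^\perp}\BB_x$, where $\BB_x$ is the sum of the
terms of \eqref{eq:E} with $y\mapsto x$. The $E$-module $\BB_x$ is induced
from any one of these terms. Proposition~\ref{prop:modules} therefore
gives:
\begin{equation}\label{eq:total}
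 \FPdim\FF=\FPdim\BB=|H^\perp|(1+\lambda),\qquad
 \dim\FF=\dim\BB=|H^\perp|(1+\lambda^{-1}).
\end{equation}

For $g\in G$, induction from $V_L\otimes U$ to $\BB$ sends
$V_{2g}\otimes U$ to an invertible object of $\FF$ of dimension $1$. It
acts on $\BB_x$ by its monodromy $\e(\pm K(g,x))$. These objects form the
group $\overline G=G/H$, dual to $H^\perp$. The self-braiding $\e(K(g,g))$
of $V_{2g}$ is the diagonal of a bicharacter on $G$. So the $V_{2g}$ span a
copy of $\Vect_G$ with trivial associator. If $H$ has a complement in $G$,
restriction to it shows that $\overline G$ has trivial associator too.

For $0\neq x\in H$ and $y\mapsto x$, we have $2y\in I$, and so
$V_{\Lambda+y}=V_{\Lambda-y}$. An isomorphism $V_y\to V_{-y}$ of
$W$-modules then induces $\phi_x:\BB_x\to\BB_{-x}$. By Frobenius
reciprocity and Proposition~\ref{prop:modules}, $\End_E(\BB)$ is spanned by
$\overline G$, the $\phi_x$ and the two-dimensional algebra
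$\End_E(\BB_0)$. Its dimension is $|H^\perp|+|H|$.

Let $\mathcal R$ be the span of the simple objects outside $\overline G$.
It is a $\overline G$-bimodule complement to $\C[\overline G]$. Each
character $\sigma$ of $I^\perp$ is an automorphism of $\BB$ preserving $E$.
So conjugation by $\sigma$ permutes the simple objects of $\FF$ and
preserves $\mathcal R$. It fixes $\overline G$ and $\End_E(\BB_0)$, and
multiplies $\phi_x$ by $\sigma(-2y)$. Since $2y\neq0$, each $\phi_x$ lies
in $\mathcal R$. Therefore:
\[
 \mathcal R=\bigoplus_{x\in H}\C\phi_x,\qquad\phi_0\in\End_E(\BB_0).
\]

As a left $\overline G$-module, $\mathcal R$ contains each character
$x\in H$ once. Thus $\overline G$ permutes the $|H|$ remaining simple
objects transitively, with stabilizer $H^\perp/H$. Each such object $\rho$
satisfies:
\begin{equation}\label{eq:flip}
 \rho g=g^{-1}\rho,\qquad\sigma\rho\sigma^{-1}=\sigma^2\rho.
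\end{equation}
Here $\sigma^2$ runs through all characters of $I^\perp/P$, that is,
through $\overline G$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Strong rationality of $W$ is Proposition~\ref{prop:rational}, and $E$ and
$\FF$ were constructed above.

(1) If $H=0$, there is one further simple object $X$, fixed by $G$. By
\eqref{eq:total}, $(\FPdim X)^2=D\lambda=(\lambda-1)^2$. Since
$(\lambda-1)^2=D+D(\lambda-1)$, we get $X^2=\bigoplus_gg\oplus DX$.

(2) If $H$ is Lagrangian of order $N$, then $\overline G$ acts freely, and
$(\FPdim\rho)^2=\lambda$. Write $\rho\rho^*=\one+\sum_gm_g\,g\rho$. By
\eqref{eq:flip}, conjugation by $\sigma$ fixes $\rho\rho^*$ and sends
$g\rho$ to $\sigma^2g\rho$. So all the $m_g$ are equal. Their sum is
$\lambda^{1/2}-\lambda^{-1/2}=N$, and hence $m_g=1$.

It remains to prove $\rho^*=\rho$. We show that each $\phi_x$ equals its
transpose. This is clear for $\phi_0$, since $\BB_0$ is a sum of two
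nonisomorphic self-contragredient simple modules. For $x\neq0$, we must
show that $\langle\,\cdot\,,\phi_x\,\cdot\,\rangle$ is symmetric on
$V_y\otimes V_{\Lambda+y}$. It is the product of the symmetric form on
$V_y$ and an invariant form on the $U$-module $V_{\Lambda+y}$. Take
$\mu\in\Lambda+y$ and $\alpha=2\eta-2\mu\in\Lambda$. The vector $e^\alpha$
is quasiprimary of weight $-(\alpha,\mu)$. Invariance applied to
$\langle Y(e^\alpha,z)e^\mu,e^\mu\rangle$ gives:
\[
 \langle e^{2\eta-\mu},e^\mu\rangle
 =(-1)^{(\alpha,\mu)}\langle e^\mu,e^{2\eta-\mu}\rangle,\qquad
 (-1)^{(\alpha,\mu)}=\e\bigl((\eta,\mu)-|\mu|^2\bigr)=\nu(x)=1.
\]
These pairings are nonzero, so the form is symmetric, as required.

In both cases, the dimension of a noninvertible simple object solves the
same quadratic equation as its Frobenius--Perron dimension. By
\eqref{eq:total} the two differ, so the dimension is the negative root.

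(3) If all $k_i$ are even, then $d=1$ on $P$. The sum defining $E$ in
\eqref{eq:E} is then integer graded for the unshifted conformal vector of
$V_\Lambda$. It is of CFT type because $h[\epsilon]>0$ for
$\epsilon\neq0$, so it is strongly rational. Removing the shift changes the
twists of the lattice modules but not their braiding. Hence the braided
category of local modules is unchanged.

Finally, let $D$ be odd and $H$ Lagrangian. Then $P$ is nondegenerate and
$I^\perp/I\cong P$. So $\Rep(W)$ is the Deligne product of the category of
the $J_\epsilon$ and its centralizer, and $\Rep(E)$ is that centralizer. If
$4\mid m$, then $q(\iota)=0$ and $d(\iota)=1$. Put
$P_1=P\cap\iota^\perp$, on which $d=1$. Choose an even positive definite
lattice $\Lambda_1$ with discriminant form
$(P_1/\langle\iota\rangle,-q)$. The extension
$\bigoplus_{\epsilon\in P_1}J_\epsilon\otimes V_{\Lambda_1+\epsilon}$ of
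$W\otimes V_{\Lambda_1}$ is simple and of CFT type. It condenses the whole
pointed factor, so its ribbon category is the same centralizer.
\end{proof}

\section{The Haagerup--Izumi families}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n=N$ and $k=(N+2,2,\ldots,2)$. Then $m=N$ and $D=N^2$. The group $G$
consists of the classes:
\[
 x_i=\frac{a+bi}N\quad(0\leq i<N),\qquad(a,b)\in(\Z/N)^2.
\]
Direct substitution gives $K(x,x)=(a^2-b^2)/N+b^2$ and $K(\iota,x)=a$. On
$H=\{a=b\}$ we have $\nu(x)=\e((a^2+a)/2)=1$. So $H$ is Lagrangian for
every $N$, with complement $\{b=0\}\cong\Z/N$. Theorem~\ref{thm:general}
supplies $\HH_N=\FF$ and $E_N=E$, and also the strongly rational VOA for
even $N$.

It remains to find $(E_N)_0$. The group $P\cap I$ is zero for odd $N$, and
is generated by $(1,0,\ldots,1,0)$ for even $N$. In particular
$\iota\notin I$. The summand $W\otimes U$ contributes $\one$ and
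$e^{2\eta}$. Any other vector of weight zero requires $\mu=\eta$, and hence
$\epsilon\in\iota+(P\cap I)$ with $h[\epsilon]\leq\varrho\leq1$. But
$h[\iota]=3N/4$, and for even $N$ the other candidate has
$h[(0,1,\ldots,0,1)]=N/4$. Both exceed $1$ unless $N\in\{2,4\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:families}]
For $n=a\geq2$ and $k=(b+2,2,\ldots,2)$, formula \eqref{eq:word} gives
$G\cong\Z/a\times\Z/b$. This proves the first claim.

For the second, put $c=(N-3)/2$ and take $k=(2,2,3,2,\ldots,2,c+4)$, with
$c-1$ entries $2$ after the $3$. Then $m=(N+3)/2$ is divisible by $4$, and:
\[
 \varphi=\begin{pmatrix}4&3\\1&1\end{pmatrix}
 \begin{pmatrix}1+c(c+2)&c\\c+2&1\end{pmatrix},\qquad
 \operatorname{tr}\varphi=N^2+2.
\]
The second column of $\varphi-1$ has the coprime entries $4c+3$ and $c$,
because $3\nmid N$. So $G$ is cyclic of order $N^2$. On its subgroup of
order $N$, the form $\nu$ is an even character of a group of odd order, and
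hence is trivial. Parts (2) and (3) of Theorem~\ref{thm:general} apply.
\end{proof}

\section{Scope and related work}\label{sec:scope}

For odd $N$, our $W$ has the frame decomposition of the VOA $W_N$ in
\cite{ER}. Granting \cite[Theorem 1]{ER} and the data of the currents
stated there, \eqref{eq:E} can also be formed from $W_N$ itself. It then
gives a nonnegatively graded realization of the center of their category,
with two-dimensional degree zero space. The price is a larger auxiliary
lattice, so the central charge is no longer given by their formula $-16N$.
We have not recomputed the modular data found in \cite{ER}.

The matrices \eqref{eq:word} with $n\geq2$ represent every conjugacy class
of trace greater than $2$ in $\mathrm{SL}_2(\Z)$, apart from those given by
a single factor. A single factor corresponds to the diagonal algebras of
\cite{Evans}, which underlie the twisted family of \cite{Twisted}.

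Near-group categories for the groups in Corollary~\ref{cor:families} were
first constructed by Radchenko and Wheeler \cite{RW}. Our contribution
there is the VOA realization of a center. At even order, Izumi
\cite{Izumi18} gave small examples with self-dual $\rho$. Schopieray, Wang
and Yu \cite{SWY} obtained an infinite family in which no noninvertible
simple object is self-dual. We know of no earlier construction at every
even order with self-dual $\rho$. We do not identify our categories with
any of these, or with those of \cite{Huang,GSY}.

Two problems remain open. The first is a ribbon realization of $Z(\HH_N)$
of CFT type, or for odd $N$ even a braided one. Theorem~\ref{thm:main}
misses the former by one vector when $N\notin\{2,4\}$. This vector cannot
be removed by choosing a different $U$ with the same ribbon category. That
category is pointed and has an object of dimension $-1$, so by Li and Liu
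\cite[Theorem B]{LL} it has no strongly rational ribbon realization. The
second problem is the positive branch. Galois conjugation turns each
$\HH_N$ into a pseudo-unitary category, but our construction gives no VOA
for its center.

\end{document}
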